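\documentclass[10pt]{amsart}

\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[alphabetic]{amsrefs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\inv}{^{-1}}
\newcommand{\set}[1]{\{\,#1\,\}}
\newcommand{\go}{G^{(0)}}
\newcommand{\ho}{H^{(0)}}
\newcommand{\sd}[2]{S(#1,#2)}
\newcommand{\cs}{\ensuremath{C^{*}}}
\renewcommand{\AA}{\mathcal A}
\newcommand{\BB}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\EE}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\DeclareMathOperator{\supp}{supp}
\allowdisplaybreaks

\begin{document}

\title[Semidirect product Fell bundles without disintegration]
{Groupoid semidirect product Fell bundles\\ without disintegration}
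\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Hall, Kaliszewski, Quigg, and Williams showed that the
  $C^*$-algebra of a semidirect-product Fell bundle is a groupoid
  crossed product.  We deduce their theorem from a single
  Cauchy--Schwarz inequality for convolution, without disintegrating
  any representation or measure.
\end{abstract}
\maketitle

\section{Introduction}

The \cs-algebra of a semidirect product of groups is a crossed product
of the \cs-algebra of the normal factor.  Kaliszewski, Muhly, Quigg,
and Williams proved a version of this for a group acting on a Fell
bundle \cite{kmqw}*{Section~7}, and Hall, Kaliszewski, Quigg, and
Williams replaced the acting group by a groupoid.  In their setting a
groupoid $G$ acts by isomorphisms on a Fell bundle $p:\AA\to H$ and
preserves the Haar system of $H$.  Their main theorem
\cite{hkqw}*{Theorem~7.3} describes the \cs-algebra of the
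semidirect-product bundle $\sd\AA G\to\sd HG$:
\[
  \cs(\sd HG,\sd\AA G)\cong\cs(H,\AA)\rtimes_\alpha G.
\]

Their proof disintegrates a representation of the left-hand side, and
then disintegrates the resulting measure over $\go$.  It establishes
four quasi-invariance statements, reconciles the modular functions,
discards a null set of units, and assembles a Borel representation of
the dynamical system.  In this note we prove the same theorem, under
the same hypotheses, with none of these steps.  The disintegration
theorem is not used, even indirectly, and the only measure theory we
need is Fubini's theorem and dominated convergence.

The idea is visible when $G$ is a finite group.  The left-hand algebra
is then graded by $G$.  If $e_x$ has degree $x$, and the real numbers
$\beta_x$ satisfy $\sum\beta_x^2\le1$, then
\begin{equation}\label{eq-finite}
  \Bigl(\sum_x\beta_xe_x\Bigr)^*\Bigl(\sum_x\beta_xe_x\Bigr)
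  \le\sum_x e_x^*e_x.
\end{equation}
(For $\beta_x=|G|^{-1/2}$ this is an inequality of Pimsner--Popa type
\cite{pp}.)  The right-hand side lives on $H$, so it is controlled by
the norm of $\cs(H,\AA)$.  We prove \eqref{eq-finite} for groupoids,
with integrals in place of sums, and use it twice.  With $H$ trivial,
it shows that continuous representations of convolution algebras are
bounded, which gives a homomorphism onto the crossed product.  With
the given $H$, it shows that the inverse is bounded.

Section~\ref{sec:prelim} fixes conventions.  In
Section~\ref{sec:semidirect} we recall semidirect products and write
their convolution as an integral over $G$.  The inequality is proved
in Section~\ref{sec:cs}.  In Section~\ref{sec:main} we construct the
action $\alpha$ and prove the theorem.  We take definitions from
\cite{hkqw}, but rely on none of its results.

The closest antecedent of our method is the work of Buss, Holkar, and
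Meyer \cites{bhm1,bhm2}, who replace measure theory by a universal
property for representations on Hilbert modules.  They obtain the
automatic boundedness of representations in this way, and they treat
Fell bundles over transformation groupoids in \cite{bhm2}, which covers
the case where $H$ is a space.  For trivial $H$, our
Section~\ref{sec:cs} condenses their passage through disintegration
and integration into one estimate.  In particular, the change of
variables and the pointwise factorization of a section come from their
work.  The point here is that the estimate survives when the values of
a section are replaced by its restrictions to the fibres of
$\sd HG\to G$, and that in this form it gives the whole theorem.

We also mention that Buss and Meyer \cite{bm}*{Section~6} prove a much
more general decomposition, for fibrations of groupoids.  In the
present setting it produces an abstract Fell bundle over $G$, which
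must still be identified with the bundle of a dynamical system; see
the introduction to \cite{hkqw}.  A related iterated crossed product,
associated to a groupoid equivalence, was treated by Brown, Goehle,
and Williams \cite{bgw} using disintegration.

\section{Preliminaries}\label{sec:prelim}

All groupoids and base spaces are second countable, locally compact,
and Hausdorff, and all groupoids have Haar systems.  The Haar system of
$G$ is $\set{\lambda^u}$, and $\lambda_u$ is the image of $\lambda^u$
under inversion.  For $\phi\in C_c(G)$ we put
$\lambda(\phi)(u)=\int\phi\,d\lambda^u$.  Haar systems of other
groupoids carry a subscript.

\subsection{Banach Bundles}

Banach bundles are upper semicontinuous, as in
\cite{mw}*{Appendix~A}.  If $\BB$ is a Banach bundle over $X$, then
$B(x)$ is its fibre at $x$ and $\Gamma_c(X,\BB)$ is its space of
continuous compactly supported sections.  We use two standard facts
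from that appendix.  Uniform limits of continuous sections are
continuous, and every continuous compactly supported section over a
closed subset of $X$ extends to an element of $\Gamma_c(X,\BB)$
(Tietze's theorem, \cite{mw}*{Proposition~A.5}).

A sequence in $\Gamma_c(X,\BB)$ \emph{converges} if it converges
uniformly with supports in a fixed compact set.  Unless a norm is
named, continuity of maps on $\Gamma_c(X,\BB)$ and density in
$\Gamma_c(X,\BB)$ refer to such sequences.  The next lemma is routine.

\begin{lemma}\label{lem-sections}
  Let $Z\subset Y\times X$ be closed.  Write $\Gamma_c(Z,\BB)$ for the
  space of continuous compactly supported $\eta:Z\to\BB$ with
  $\eta(y,x)\in B(x)$.
  \begin{enumerate}[\rm(a)]
  \item If $Z=Y\times X$, then $y\mapsto\eta(y,\cdot)$ is continuous
    for the supremum norm.
  \item The sections $(\phi\otimes g)(y,x)=\phi(y)g(x)$, with
    $\phi\in C_c(Y)$ and $g\in\Gamma_c(X,\BB)$, span a dense subspace
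    of $\Gamma_c(Z,\BB)$.
  \item Suppose that $Y$ is a groupoid, $\tau:X\to Y^{(0)}$ is
    continuous, and $Z=\set{(y,x):r(y)=\tau(x)}$.  Then
    $x\mapsto\int\eta(y,x)\,d\lambda_Y^{\tau(x)}(y)$ belongs to
    $\Gamma_c(X,\BB)$ and depends continuously on $\eta$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (a) The set where $\|\eta(y,x)-\eta(y_0,x)\|\ge\epsilon$ is closed,
  and lies in $Y\times K$ for a compact set $K$.  So its projection to
  $Y$ is a closed set missing $y_0$.

  (b) Extend $\eta$ to $Y\times X$.  By (a), $\eta$ is a limit of sums
  $\sum_i\phi_i\otimes\eta(y_i,\cdot)$, where the $\set{\phi_i}$ are
  finer and finer partitions of unity on the projection of
  $\supp\eta$ to $Y$, and $y_i\in\supp\phi_i$.

  (c) For $\eta$ supported in a fixed compact set, the integral is
  supported in a fixed compact set and is bounded by a constant times
  $\|\eta\|_\infty$.  For $\eta=\phi\otimes g$ it is the continuous
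  section $(\lambda_Y(\phi)\circ\tau)g$.  Now use (b).
\end{proof}

\subsection{Fell Bundle \cs-Algebras}

We follow \cite{mw}*{\S1} for Fell bundles.  If $\BB$ is a Fell bundle
over $G$, then $\Gamma_c(G,\BB)$ is a normed $*$-algebra with
\begin{gather*}
  f*g(x)=\int_G f(y)g(y\inv x)\,d\lambda^{r(x)}(y),\qquad
  f^*(x)=f(x\inv)^*,\\
  \|f\|_I=\sup_{u\in\go}\max\Bigl(\int_G\|f(x)\|\,d\lambda^u(x),
  \int_G\|f(x)\|\,d\lambda_u(x)\Bigr).
\end{gather*}
The \emph{universal norm} $\|f\|$ is the supremum of $\|L(f)\|$ over
the $I$-norm decreasing $*$-representations $L$ on Hilbert space, and
$\cs(G,\BB)$ is the completion.  For each compact $K\subset G$ there is
a constant $c_K$ such that
\begin{equation}\label{eq-ck}
  \|f\|\le\|f\|_I\le c_K\|f\|_\infty
  \quad\text{whenever $\supp f\subset K$.}
\end{equation}

Since $x\mapsto\|f(x)\|^{1/2}$ need not be continuous, we need a
substitute for it.

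\begin{lemma}\label{lem-majorant}
  Suppose that $f\in\Gamma_c(G,\BB)$ is supported in a compact set $K$
  and that $\|f\|_I<1$.  Then there is a nonnegative $\beta\in C_c(G)$,
  strictly positive on $K$, such that $\|\beta^2\|_I\le1$ and
  $\|f(x)\|\le\beta(x)^2$ for all $x$.
\end{lemma}

\begin{proof}
  The function $\|f(\cdot)\|$ is upper semicontinuous with compact
  support, so it is the pointwise limit of a decreasing sequence $w_n$
  in $C_c(G)$.  After adding $\chi/n$, where $\chi\in C_c(G)$ is
  nonnegative and equals $1$ on $K$, we have $w_n>0$ on $K$.  The sets
  \[
    \Bigl\{\,u\in\go:\max\Bigl(\int w_n\,d\lambda^u,
    \int w_n\,d\lambda_u\Bigr)\ge1\,\Bigr\}
  \]
  are compact and decreasing, and their intersection is empty by
  dominated convergence.  So one of them is empty, and we take
  $\beta=w_n^{1/2}$ for that $n$.
\end{proof}

\subsection{Groupoid Crossed Products}

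Let $E$ be a $C_0(\go)$-algebra.  Its fibre $E(u)$ is the quotient of
$E$ by the closed span of the elements $\theta\cdot a$ with $a\in E$,
$\theta\in C_0(\go)$, and $\theta(u)=0$.  Let $q_u:E\to E(u)$ be the
quotient map.  The fibres form a \cs-bundle $\EE$ over $\go$, and the
maps $q_u$ identify $E$ with $\Gamma_0(\go,\EE)$
\cite{wil}*{Theorem~C.26}.  In particular,
\begin{equation}\label{eq-sup}
  \|a\|=\sup_{u\in\go}\|q_u(a)\|\quad\text{for $a\in E$.}
\end{equation}
A \emph{groupoid dynamical system} $(E,G,\alpha)$ is given by
isomorphisms $\alpha_x:E(s(x))\to E(r(x))$ which define a continuous
action of $G$ on $\EE$.  In that case
$r^*\EE=\set{(a,x):a\in E(r(x))}$ is a Fell bundle over $G$ with
\begin{equation}\label{eq-cp}
  (a,x)(b,y)=(a\alpha_x(b),xy),\qquad
  (a,x)^*=(\alpha_x\inv(a^*),x\inv),
\end{equation}
and the crossed product $E\rtimes_\alpha G$ is $\cs(G,r^*\EE)$
\cite{mw}*{\S2}.

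\section{Semidirect products}\label{sec:semidirect}

\subsection{Actions by Isomorphisms}

We recall the setting of \cite{hkqw}*{Sections~5 and~6}.

\begin{definition}
  Let $G$ act continuously on the space underlying a groupoid $H$,
  with open surjective moment map $\rho:H\to\go$.  The action is
  \emph{by isomorphisms} if each $H_u=\rho\inv(u)$ is a subgroupoid,
  and each $x\in G$ acts as a groupoid isomorphism
  $H_{s(x)}\to H_{r(x)}$.  The Haar system of $H$ is \emph{invariant}
  if this isomorphism carries $\lambda_H^v$ to $\lambda_H^{x\cdot v}$
  for every unit $v$ of $H_{s(x)}$.

  An action of $G$ \emph{by isomorphisms on a Fell bundle}
  $p:\AA\to H$ consists of an action on $H$ by isomorphisms and a
  continuous action on $\AA$, such that $p$ is equivariant and each $x$
  acts as a Fell-bundle isomorphism
  $\AA|_{H_{s(x)}}\to\AA|_{H_{r(x)}}$.  (Such isomorphisms are
  isometric, by the \cs-identity.)
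\end{definition}

From now on $G$ acts on $H$ by isomorphisms and $\lambda_H$ is
invariant.  The \emph{semidirect product} is the groupoid
$S=\sd HG=\set{(h,x)\in H\times G:\rho(h)=r(x)}$ with
\[
  (h,x)(k,y)=(h(x\cdot k),xy),\qquad
  (h,x)\inv=(x\inv\cdot h\inv,x\inv).
\]
We identify $H$ with the closed subgroupoid $\set{(h,\rho(h)):h\in H}$.
Then $S^{(0)}=\ho$, $r(h,x)=r(h)$, and $s(h,x)=x\inv\cdot s(h)$.  By
invariance, left multiplication by $z=(h,x)$ satisfies
\begin{equation}\label{eq-left}
  z\cdot\bigl(\lambda_H^{s(z)}\times\delta_y\bigr)
  =\lambda_H^{r(z)}\times\delta_{xy}
  \quad\text{whenever $r(y)=s(x)$.}
\end{equation}
Hence the measures $\lambda_S^v=\lambda_H^v\times\lambda^{\rho(v)}$ are
left invariant.  They have full support in the range fibres and vary
continuously by Lemma~\ref{lem-sections}(b), so they form a Haar
system.  We always give $S$ this Haar system.

If $G$ acts on $p:\AA\to H$ by isomorphisms, then $\sd\AA G$ is the
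pull-back $\set{(a,x)\in\AA\times G:\rho(p(a))=r(x)}$ of $\AA$ to $S$,
with
\[
  (a,x)(b,y)=(a(x\cdot b),xy),\qquad (a,x)^*=(x\inv\cdot a^*,x\inv).
\]
This is a Fell bundle whose restriction to $H$ is $\AA$.  Indeed, the
algebraic identities hold because $G$ acts by isomorphisms, and the
fibre over $(h,x)$ is the imprimitivity bimodule $A(h)$, with its
right-hand algebra identified with $A(x\inv\cdot s(h))$ by means of
$x$.

\begin{example}\label{ex-trivial}
  Let $H$ be the space $\go$, with $x\cdot s(x)=r(x)$ and with point
  masses as Haar system.  Then $S=G$.  So whatever we prove for all
  Fell bundles over semidirect products holds for every Fell bundle
  over every groupoid.
\end{example}

\subsection{Slices}

Let $\BB$ be \emph{any} Fell bundle over $S$, and put
$\CC=\Gamma_c(S,\BB)$.  For $x\in G$ let $S_x=H_{r(x)}\times\{x\}$ and
$\CC_x=\Gamma_c(S_x,\BB)$.  The \emph{slices} of $f\in\CC$ are its
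restrictions $f_x\in\CC_x$.  For $a\in\CC_x$ and $b\in\CC_y$ with
$s(x)=r(y)$, define $ab\in\CC_{xy}$ and $a^*\in\CC_{x\inv}$ by
\begin{equation}\label{eq-slice}
  ab(z)=\int_H a(k,x)\,b\bigl((k,x)\inv z\bigr)\,d\lambda_H^{r(z)}(k),
  \qquad a^*(z)=a(z\inv)^*.
\end{equation}
The usual computations for convolution, with \eqref{eq-left} as left
invariance, give $(ab)c=a(bc)$ and $(ab)^*=b^*a^*$.  We write $f_x^*$
for $(f_x)^*=(f^*)_{x\inv}$.  By the definition of $\lambda_S$,
\begin{equation}\label{eq-conv}
  (f*g)_x=\int_G f_y\,g_{y\inv x}\,d\lambda^{r(x)}(y),\qquad
  (f^**g)_x=\int_G f_t^*\,g_{tx}\,d\lambda_{r(x)}(t).
\end{equation}
In Example~\ref{ex-trivial}, $\CC_x=B(x)$ and $f_x=f(x)$.

Integrals of slices are understood pointwise on $S$.  When written out
using \eqref{eq-slice}, each such expression below is an iterated
integral of a continuous compactly supported section.  So Fubini's
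theorem lets us reorder the integrals and move factors across them.
By Lemma~\ref{lem-sections}(c), the result is continuous and compactly
supported in the remaining variables, and depends continuously on the
sections involved.

For $a\in\Gamma_c(H,\BB)$, $\theta\in C_0(\go)$, and $g\in\CC$, define
$a\cdot g$ and $\theta\cdot g$ in $\CC$ by
\[
  (a\cdot g)_x=a_{r(x)}\,g_x,\qquad (\theta\cdot g)_x=\theta(r(x))\,g_x,
\]
where $a_u=a|_{H_u}\in\CC_u$.  Then $(a*b)\cdot g=a\cdot(b\cdot g)$, and
\eqref{eq-conv} gives
\begin{equation}\label{eq-adj}
  (a\cdot f)^**g=f^**(a^*\cdot g),\qquad
  (\theta\cdot f)^**g=f^**(\bar\theta\cdot g).
\end{equation}

\section{A Cauchy--Schwarz inequality}\label{sec:cs}

We continue with an arbitrary Fell bundle $\BB$ over $S$.  A linear
functional $\omega$ on $\CC$ is \emph{positive} if $\omega(g^**g)\ge0$
for all $g$.  Here is the analogue of \eqref{eq-finite}.

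\begin{prop}\label{prop-cs}
  Let $\beta\in C_c(G)$ be real with $\lambda(\beta^2)\le1$, and let
  $e,f\in\CC$ satisfy $f_x=\beta(x)e_x$ for all $x\in G$.  Put
  $m=(e^**e)|_H$.  Then
  \[
    \omega\bigl((f*g)^**(f*g)\bigr)\le\omega\bigl(g^**(m\cdot g)\bigr)
  \]
  for every $g\in\CC$ and every continuous positive functional
  $\omega$ on $\CC$.
\end{prop}

\begin{proof}
  Let $Z=\set{(y,(h,x))\in G\times S:r(y)=r(x)}$.  For
  $\eta\in\Gamma_c(Z,\BB)$ and $r(y)=r(x)$, let $\eta_{y,x}\in\CC_x$ be
  the restriction of $\eta(y,\cdot)$ to $S_x$.  Define $V\eta$ and
  $Q(\eta)$ in $\CC$ by
  \begin{align*}
    (V\eta)_x&=\int_G\beta(y)\,\eta_{y,x}\,d\lambda^{r(x)}(y),\\
    Q(\eta)_x&=\int_G\int_G\eta_{y,t}^*\,\eta_{y,tx}
    \,d\lambda^{r(t)}(y)\,d\lambda_{r(x)}(t).
  \end{align*}
  We claim that
  \begin{equation}\label{eq-claim}
    \omega\bigl((V\eta)^**V\eta\bigr)\le\omega\bigl(Q(\eta)\bigr).
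  \end{equation}
  The proof is the Gram matrix argument familiar from interior tensor
  products \cite{lance}*{Chapter~4}.  Both sides are continuous in
  $\eta$, so by Lemma~\ref{lem-sections}(b) we may assume that
  $\eta=\sum_{i=1}^n\phi_i\otimes g_i$ with $\phi_i\in C_c(G)$ and
  $g_i\in\CC$.  Then $V\eta=\sum_i\lambda(\beta\phi_i)\cdot g_i$, and
  \eqref{eq-conv} and \eqref{eq-adj} give
  \[
    Q(\eta)-(V\eta)^**V\eta=\sum_{i,j}g_i^**(b_{ij}\cdot g_j),
    \qquad
    b_{ij}=\lambda(\bar\phi_i\phi_j)
    -\overline{\lambda(\beta\phi_i)}\,\lambda(\beta\phi_j).
  \]
  For scalars $c_1,\dots,c_n$ and $\phi=\sum_jc_j\phi_j$, the
  Cauchy--Schwarz inequality in $L^2(\lambda^u)$ shows that
  \[
    \sum_{i,j}\bar c_i\,b_{ij}(u)\,c_j
    =\int|\phi|^2\,d\lambda^u-\Bigl|\int\beta\phi\,d\lambda^u\Bigr|^2
    \ge0.
  \]
  So the matrix $(b_{ij})$ has a positive square root $(d_{ij})$ in
  $M_n(C_0(\go))$.  With $k_l=\sum_jd_{lj}\cdot g_j$ we get
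  $Q(\eta)-(V\eta)^**V\eta=\sum_lk_l^**k_l$, which proves
  \eqref{eq-claim}.

  Now take $\eta_{y,x}=e_y\,g_{y\inv x}$.  Then $V\eta=f*g$ by
  \eqref{eq-conv}.  Substituting $y=tw\inv$ in the inner integral, we
  find
  \begin{align*}
    Q(\eta)_x
    &=\int_G\int_G g_{y\inv t}^*\,e_y^*\,e_y\,g_{y\inv tx}
      \,d\lambda^{r(t)}(y)\,d\lambda_{r(x)}(t)\\
    &=\int_G g_w^*\Bigl(\int_G e_{tw\inv}^*\,e_{tw\inv}
      \,d\lambda_{r(x)}(t)\Bigr)g_{wx}\,d\lambda_{r(x)}(w).
  \end{align*}
  By right invariance, the expression in parentheses is
  $\int e_y^*e_y\,d\lambda_{r(w)}(y)=m_{r(w)}$.  Thus
  $Q(\eta)=g^**(m\cdot g)$, and \eqref{eq-claim} is the desired
  inequality.
\end{proof}

The case of trivial $H$ yields the automatic boundedness of
representations.  This result is known.  It is usually deduced from
the disintegration theorem of Renault \cite{ren}, in the form
\cite{mw}*{Theorem~4.13}; see also \cite{bhm1}*{Corollary~6.2} and
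\cite{bhm2}.

\begin{cor}\label{cor-bounded}
  Let $\BB$ be a Fell bundle over a groupoid $G$, and let $\HH_0$ be a
  vector space with a positive semidefinite inner product.  Let $L$ be
  a homomorphism from $\Gamma_c(G,\BB)$ to the linear operators on
  $\HH_0$.  Suppose that
  $(L(f)\xi\mid\zeta)=(\xi\mid L(f^*)\zeta)$, and that this is a
  continuous function of $f$, for all $\xi,\zeta\in\HH_0$.  Then
  \[
    \|L(f)\xi\|\le\|f\|\,\|\xi\|.
  \]
  In particular, every continuous $*$-homomorphism from
  $\Gamma_c(G,\BB)$ to a \cs-algebra is contractive for the universal
  norm.
\end{cor}

\begin{proof}
  Suppose that $\|f\|_I<1$.  Choose $\beta$ as in
  Lemma~\ref{lem-majorant} with $K=\supp f$, and write $f=\beta e$ with
  $e\in\Gamma_c(G,\BB)$ supported in $K$.  Then $\|e(x)\|\le\beta(x)$.
  So $m=(e^**e)|_{\go}$ is a self-adjoint element of the \cs-algebra
  $\Gamma_0(\go,\BB)$ with
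  $\|m(u)\|\le\int\beta^2\,d\lambda_u\le1$ for all $u$.  Let
  $a=1-(1-m)^{1/2}\in\Gamma_c(\go,\BB)$.  For $g\in\Gamma_c(G,\BB)$ we
  have
  \[
    g^**g-g^**(m\cdot g)=(g-a\cdot g)^**(g-a\cdot g).
  \]
  Apply Proposition~\ref{prop-cs} in the setting of
  Example~\ref{ex-trivial}, with $\omega=(L(\cdot)\xi\mid\xi)$.  This
  gives
  \[
    \|L(f)L(g)\xi\|^2\le\omega\bigl(g^**(m\cdot g)\bigr)
    \le\omega(g^**g)=\|L(g)\xi\|^2.
  \]
  Using this with $(f^*,f)$ in place of $(f,g)$, we get
  \[
    \|L(f)\xi\|^2=\bigl(L(f^*)L(f)\xi\mid\xi\bigr)
    \le\|L(f)\xi\|\,\|\xi\|.
  \]
  Hence $L$ induces an $I$-norm decreasing $*$-representation on the
  Hausdorff completion of $\HH_0$.  The result now follows from the
  definition of the universal norm.
\end{proof}

\section{Crossed Products}\label{sec:main}

Now let $G$ act by isomorphisms on a Fell bundle $p:\AA\to H$.  We take
$\BB=\sd\AA G$, so that $\CC=\Gamma_c(S,\sd\AA G)$, and we put
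$E=\cs(H,\AA)$.  The next two lemmas construct the dynamical system
that appears in the theorem.  They are \cite{hkqw}*{Lemmas~7.1
  and~7.2}.  We include proofs, the second of which follows the sketch
given there.

\begin{lemma}\label{lem-fibres}
  The formula $(\theta\cdot a)(h)=\theta(\rho(h))a(h)$ makes $E$ a
  $C_0(\go)$-algebra.  For each $u\in\go$ there is an isomorphism
  $E(u)\cong\cs(H_u,\AA)$ taking $q_u(a)$ to $a_u$ for all
  $a\in\Gamma_c(H,\AA)$.
\end{lemma}

\begin{proof}
  For $\theta\in C_b(\go)$ we have
  $\theta\cdot(a*b)=(\theta\cdot a)*b=a*(\theta\cdot b)$ and
  $(\theta\cdot a)^*=\bar\theta\cdot a^*$.  If $|\theta|\le1$, then
  $a^**a-(\theta\cdot a)^**(\theta\cdot a)=b^**b$ with
  $b=(1-|\theta|^2)^{1/2}\cdot a$, so $\|\theta\cdot a\|\le\|a\|$.  Thus
  $C_0(\go)$ acts by central multipliers of $E$.  The action is
  nondegenerate because $\theta\cdot a=a$ when $\theta=1$ on
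  $\rho(\supp a)$.

  The $*$-homomorphism $a\mapsto a_u$ is $I$-norm decreasing and
  satisfies $(\theta\cdot a)_u=\theta(u)a_u$.  It therefore induces a
  homomorphism $E(u)\to\cs(H_u,\AA)$.  To construct the inverse, let
  $a$ be supported in a compact set $K$, and let
  $\epsilon>\|a_u\|_\infty$.  The compact set
  $\rho(\set{h:\|a(h)\|\ge\epsilon})$ misses $u$.  Choose
  $\theta\in C_c(\go)$ vanishing on it, with $0\le\theta\le1$ and
  $\theta(u)=1$.  By \eqref{eq-ck},
  $\|q_u(a)\|=\|q_u(\theta\cdot a)\|\le c_K\epsilon$.  Hence
  \[
    \|q_u(a)\|\le c_K\|a_u\|_\infty.
  \]
  By Tietze's theorem and a cutoff, sections over $H_u$ with supports
  in a fixed compact set have extensions to $H$ with supports in a
  fixed compact set.  So $a_u\mapsto q_u(a)$ is a well-defined
  continuous $*$-homomorphism on $\Gamma_c(H_u,\AA)$.  It extends to
  $\cs(H_u,\AA)$ by Corollary~\ref{cor-bounded}.
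\end{proof}

We identify $E(u)$ with $\cs(H_u,\AA)$.  For $x\in G$ put
\[
  \alpha_x(a)(h)=x\cdot a(x\inv\cdot h).
\]
As $\lambda_H$ is invariant, $\alpha_x$ is a $*$-isomorphism of
$\Gamma_c(H_{s(x)},\AA)$ onto $\Gamma_c(H_{r(x)},\AA)$ preserving the
$I$-norm.  It extends to an isomorphism $E(s(x))\to E(r(x))$, and
$\alpha_{xy}=\alpha_x\alpha_y$.

For $a\in\Gamma_c(H_{r(x)},\AA)$, let $[a,x]\in\CC_x$ be the section
$(h,x)\mapsto(a(h),x)$.  Every element of $\CC_x$ has this form, and
\eqref{eq-slice} reads
\begin{equation}\label{eq-slice-cp}
  [a,x][b,y]=[a*\alpha_x(b),xy],\qquad
  [a,x]^*=[\alpha_x\inv(a^*),x\inv].
\end{equation}
For $f\in\CC$, define $\check f(x)\in\Gamma_c(H_{r(x)},\AA)$ by
$f_x=[\check f(x),x]$.  If $K\subset H$ is compact and
$\supp f\subset K\times G$, then
\begin{equation}\label{eq-check}
  \|\check f(x)\|\le\|\check f(x)\|_I\le c_K\|f\|_\infty
  \quad\text{for all $x\in G$.}
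\end{equation}

\begin{lemma}\label{lem-action}
  For each $f\in\CC$ the map $\check f:G\to\EE$ is continuous, and
  $(E,G,\alpha)$ is a groupoid dynamical system.
\end{lemma}

\begin{proof}
  Let $\phi\in C_c(G)$ and $a\in\Gamma_c(H,\AA)$.  If
  $f(h,x)=(\phi(x)a(h),x)$, then $\check f(x)=\phi(x)q_{r(x)}(a)$, which
  is continuous.  The first assertion follows by
  Lemma~\ref{lem-sections}(b) and \eqref{eq-check}.

  Apply it to $f(h,x)=(\phi(x)\,x\cdot a(x\inv\cdot h),x)$.  As $\phi$
  is arbitrary, $x\mapsto\alpha_x(q_{s(x)}(a))$ is continuous.  By
  uniform approximation this holds for all $a\in E$.  Now let
  $x_i\to x$ in $G$ and $b_i\to b$ in $\EE$, with $b_i\in E(s(x_i))$.
  Choose $a\in E$ with $q_{s(x)}(a)=b$, and put
  $d_i=b_i-q_{s(x_i)}(a)$.  Then $\|\alpha_{x_i}(d_i)\|=\|d_i\|\to0$ by
  upper semicontinuity, so
  \[
    \alpha_{x_i}(b_i)=\alpha_{x_i}(q_{s(x_i)}(a))+\alpha_{x_i}(d_i)
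    \to\alpha_x(b).\qedhere
  \]
\end{proof}

\begin{thm}[\cite{hkqw}*{Theorem~7.3}]\label{thm-main}
  Let $G$ act by isomorphisms on a Fell bundle $p:\AA\to H$, and let
  the Haar system of $H$ be invariant.  Then the map $\Phi$ given by
  $\Phi(f)(x)=(\check f(x),x)$ extends to an isomorphism
  \[
    \cs(\sd HG,\sd\AA G)\cong\cs(H,\AA)\rtimes_\alpha G.
  \]
\end{thm}

\begin{proof}
  By Lemma~\ref{lem-action} and \eqref{eq-check}, $\Phi$ is a continuous
  linear map from $\CC$ to $\Gamma_c(G,r^*\EE)$.  Comparing
  \eqref{eq-slice-cp} with \eqref{eq-cp}, we see that the maps
  $j_x:[a,x]\mapsto(a,x)$ preserve products and adjoints.  Moreover,
  $j_x$ commutes with the first integral in \eqref{eq-conv}.  Indeed,
  by Lemma~\ref{lem-sections}(a) the integrand is a continuous
  compactly supported function into the Banach space of sections over
  $S_x$ supported in a fixed compact set, and both $j_x$ and the point
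  evaluations are bounded on that space.  Thus $\Phi$ is a
  $*$-homomorphism, and Corollary~\ref{cor-bounded} gives
  \begin{equation}\label{eq-easy}
    \|\Phi(f)\|\le\|f\|.
  \end{equation}
  The range of $\Phi$ contains the sections
  $x\mapsto(\phi(x)q_{r(x)}(a),x)$ with $\phi\in C_c(G)$ and $a$ in the
  norm-dense subspace $\Gamma_c(H,\AA)$ of $E$.  By
  Lemma~\ref{lem-sections}(b), with $Z$ the graph of $r:G\to\go$, the
  range is $I$-norm dense in $\Gamma_c(G,r^*\EE)$.

  The main point is that
  \begin{equation}\label{eq-hard}
    \|f\|\le\|\Phi(f)\|_I\quad\text{for all $f\in\CC$.}
  \end{equation}
  Suppose that $\|\Phi(f)\|_I<1$, and let $K$ be the projection of
  $\supp f$ to $G$.  Choose $\beta$ for $\Phi(f)$ and $K$ as in
  Lemma~\ref{lem-majorant}.  Since $\beta>0$ on $K$, we can write
  $f_x=\beta(x)e_x$, where $e\in\CC$ and $e_x=0$ for $x\notin K$.  Then
  $\|\check e(x)\|\le\beta(x)$.  So $m=(e^**e)|_H\in\Gamma_c(H,\AA)$
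  satisfies
  \[
    \|q_u(m)\|=\bigl\|\bigl(\Phi(e)^**\Phi(e)\bigr)(u)\bigr\|
    \le\int_G\beta^2\,d\lambda_u\le1
  \]
  for all $u$.  By \eqref{eq-sup}, $\|m\|\le1$ in $\cs(H,\AA)$.

  Let $\omega$ be a state of $\cs(S,\sd\AA G)$, and give $\CC$ the
  semidefinite inner product $(g\mid k)=\omega(k^**g)$.  By
  \eqref{eq-adj}, Corollary~\ref{cor-bounded} applies to the action
  $L(a)g=a\cdot g$ of $\Gamma_c(H,\AA)$ on $\CC$.  Together with
  Proposition~\ref{prop-cs}, it gives
  \[
    \omega\bigl((f*g)^**(f*g)\bigr)\le(L(m)g\mid g)\le(g\mid g)
    \le\|g\|^2.
  \]
  Hence $\|f*g\|\le\|g\|$ for all $g\in\CC$.  Taking $g=f^*$ yields
  $\|f\|\le1$, which proves \eqref{eq-hard}.

  By \eqref{eq-hard}, $\Phi(f)\mapsto f$ is a well-defined $I$-norm
  decreasing $*$-homomorphism into $\cs(S,\sd\AA G)$.  It extends to
  one on all of $\Gamma_c(G,r^*\EE)$ by density.  The definition of the
  universal norm now gives $\|f\|\le\|\Phi(f)\|$.  In view of
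  \eqref{eq-easy}, $\Phi$ is isometric with dense range, so it extends
  to an isomorphism of the completions.
\end{proof}

\begin{bibdiv}
\begin{biblist}

\bib{bgw}{article}{
  author={Brown, J.~H.},
  author={Goehle, G.},
  author={Williams, D.~P.},
  title={Groupoid equivalence and the associated iterated crossed
    product},
  date={2012},
  note={(arXiv:1206.2066)},
}

\bib{bhm1}{article}{
  author={Buss, A.},
  author={Holkar, R.},
  author={Meyer, R.},
  title={A universal property for groupoid $C^*$-algebras. I},
  date={2018},
  journal={Proc. Lond. Math. Soc. (3)},
  volume={117},
  pages={345\ndash 375},
  note={(arXiv:1612.04963)},
}

\bib{bhm2}{article}{
  author={Buss, A.},
  author={Holkar, R.},
  author={Meyer, R.},
  title={A universal property for groupoid $C^*$-algebras. II. Fell
    bundles},
  date={2026},
  pages={preprint},
  note={(arXiv:2604.04397)},
}

\bib{bm}{article}{
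  author={Buss, A.},
  author={Meyer, R.},
  title={Iterated crossed products for groupoid fibrations},
  date={2016},
  pages={preprint},
  note={(arXiv:1604.02015)},
}

\bib{hkqw}{article}{
  author={Hall, L.},
  author={Kaliszewski, S.},
  author={Quigg, J.},
  author={Williams, D.~P.},
  title={Groupoid semidirect product Fell bundles I --- Actions by
    isomorphisms},
  date={2021},
  note={(arXiv:2105.02275)},
}

\bib{kmqw}{article}{
  author={Kaliszewski, S.},
  author={Muhly, P.~S.},
  author={Quigg, J.},
  author={Williams, D.~P.},
  title={Coactions and Fell bundles},
  date={2010},
  journal={New York J. Math.},
  volume={16},
  pages={315\ndash 359},
}

\bib{lance}{book}{
  author={Lance, E.~C.},
  title={Hilbert $C^*$-modules},
  series={London Mathematical Society Lecture Note Series},
  volume={210},
  publisher={Cambridge University Press},
  address={Cambridge},
  date={1995},
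}

\bib{mw}{article}{
  author={Muhly, P.~S.},
  author={Williams, D.~P.},
  title={Equivalence and disintegration theorems for Fell bundles and
    their $C^*$-algebras},
  date={2008},
  journal={Dissertationes Math.},
  volume={456},
  pages={1\ndash 57},
}

\bib{pp}{article}{
  author={Pimsner, M.},
  author={Popa, S.},
  title={Entropy and index for subfactors},
  date={1986},
  journal={Ann. Sci. \'Ecole Norm. Sup. (4)},
  volume={19},
  pages={57\ndash 106},
}

\bib{ren}{article}{
  author={Renault, J.},
  title={Repr\'esentation des produits crois\'es d'alg\`ebres de
    groupo\"{\i}des},
  date={1987},
  journal={J. Operator Theory},
  volume={18},
  pages={67\ndash 97},
}

\bib{wil}{book}{
  author={Williams, D.~P.},
  title={Crossed products of $C^*$-algebras},
  series={Mathematical Surveys and Monographs},
  volume={134},
  publisher={American Mathematical Society},
  address={Providence, RI},
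  date={2007},
}

\end{biblist}
\end{bibdiv}

\end{document}
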